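\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Maintaining Perfect Matchings at Low Cost in Any Metric:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few new points can change every edge of a min-cost perfect matching. Matuschke, Schmidt-Kraepelin and Verschae therefore asked for a near-optimal perfect matching that can be repaired with few changes. Such a matching is $(\alpha,\beta)$-robust if it is $\alpha$-approximate and, after any $2k$ points arrive, can be turned into an $\alpha$-approximate perfect matching of the enlarged instance while losing at most $\beta k$ edges. Their main theorem provides a $(10,2)$-robust matching on the real line without knowledge of $k$.

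We give a short, elementary proof of a stronger statement: a $(9,1)$-robust matching can be computed without knowledge of $k$ in every metric space. We take min-cost matchings with nested vertex sets and geometrically decreasing costs, and match the difference of each two consecutive vertex sets separately.
\end{abstract}

\section{Introduction}

Min-cost perfect matchings can be computed efficiently~\cite{Edmonds}, but they are unstable. For a small $\varepsilon>0$, consider the $2n$ points
\[
0,\quad 1,\ 1+\varepsilon,\quad 2,\ 2+\varepsilon,\quad \dots,\quad n-1,\ n-1+\varepsilon,\quad n
\]
on the real line. The optimum costs about $n$. Once the points $-\varepsilon$ and $n+\varepsilon$ are added, the new optimum costs only $(n+1)\varepsilon$ and has no edge in common with the old one. It would have been wiser to match the close pairs and join $0$ to $n$. This is barely more expensive, and only one edge has to be given up later.

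Starting from essentially this example, Matuschke, Schmidt-Kraepelin and Verschae~\cite{MSV} proposed the following model. Fix a metric space $(\mathcal X,c)$. In Stage~1 we see a set $V_1\subseteq\mathcal X$ of $2n$ points and choose a perfect matching $M_1$ of $V_1$. In Stage~2 the set grows by $2k$ points to a set $V_2$, and we choose a perfect matching $M_2$ of $V_2$, the \emph{reply}. Any two points may be matched, at a cost equal to their distance. Let $O_i$ be a min-cost perfect matching of $V_i$. The matching $M_1$ is \emph{two-stage $(\alpha,\beta)$-robust} if every choice of the new points admits a reply such that
\[
c(M_1)\le\alpha\, c(O_1),\qquad c(M_2)\le\alpha\, c(O_2),\qquad |M_1\setminus M_2|\le\beta k .
\]

\paragraph{Our Results and Techniques}
The problem has two versions, depending on whether $M_1$ may depend on $k$. The easier version was settled in~\cite[Theorem~1]{MSV} as follows.

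\begin{theorem}[\cite{MSV}]\label{thm:known}
In every metric space, given $V_1$ and $k$, one can find a perfect matching of $V_1$ that is two-stage $(3,1)$-robust against $2k$ arrivals. Both stages take time polynomial in $|V_1|$ and $k$.
\end{theorem}

The idea is to protect a cheapest matching with $n-k$ edges and to match the remaining points optimally in each stage. We recall the argument in Section~\ref{sec:known}, because we need its two ingredients again.

If $k$ is unknown, one matching has to serve all values of $k$. The main theorem of~\cite[Theorem~2]{MSV} states that on the real line a two-stage $(10,2)$-robust matching exists, and that this matching and the reply can be computed in polynomial time. It is contained in the following result, which improves both constants and drops the restriction to the line.

\begin{theorem}\label{thm:unknown}
Let $(\mathcal X,c)$ be any metric space. Every finite set $V_1\subseteq\mathcal X$ of even size has a perfect matching $M_1$ that is two-stage $(9,1)$-robust for all $k$ simultaneously and satisfies $c(M_1)\le 3c(O_1)$. It can be computed in time polynomial in $|V_1|$, and the reply in time polynomial in $|V_1|$ and $k$.
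\end{theorem}

The proof in~\cite{MSV} selects alternating paths greedily and shows that they form a laminar family of alternately heavy and light intervals. It then brings the paths of $O_1\sd O_2$ into a normal form, assigns them to members of this family, and bounds the cost of the reply by a charging scheme on a partition of the line.

We need none of these steps. The cheapest matchings of sizes $0,1,\dots,n$ can be chosen to cover nested sets of points. We thin out this chain so that the cost at least halves from one set to the next smaller one, and match each difference of consecutive sets on its own (Section~\ref{sec:stage1}). Then $M_1$ contains a cheap perfect matching of every remaining set. In Stage~2 we protect the smallest of these matchings that has at least $n-k$ edges and proceed as if $k$ had been known (Section~\ref{sec:stage2}). In particular, the protected edges depend only on the number of arrivals and not on their positions.

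The only result used without proof is that a min-cost perfect matching of a graph can be found in strongly polynomial time~\cite{Edmonds,Schrijver}. It enters only the running time.

\paragraph{Related Work}
The closest work is~\cite{MSV}. Both lemmas of Section~\ref{sec:known} are implicit in its treatment of known $k$, and its first-stage bound for unknown $k$ also rests on a geometric decay, there of interval lengths. The $(10,2)$ guarantee on the line is still the one quoted in 2026 by de Berg, Schmidt-Kraepelin and \c{S}tef~\cite{BSS}. We are aware of no other proof of it and of no earlier extension to general metrics.

Our other tools are also standard, and the contribution lies in combining them. Lemma~\ref{lem:nested} is the classical principle behind successive shortest augmenting paths; see~\cite{Schrijver}. Matching the differences of nested optimal solutions is the idea of the \emph{Permutation} algorithm for online bipartite matching, due to Kalyanasundaram and Pruhs~\cite{KP} and to Khuller, Mitchell and Vazirani~\cite{KMV}. Gupta, Krishnaswamy and Sandeep~\cite{GKS} run that algorithm on batches whose sizes are powers of two and obtain a logarithmic competitive ratio with logarithmic recourse. Selecting solutions of geometrically spaced costs in order to serve all cardinalities at once is the \emph{doubling} method of incremental approximation; see Chrobak et al.~\cite{CKNY} and Lin et al.~\cite{LNRW}.

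If pairs of points keep arriving over many stages, constant guarantees are impossible even on the line. Bhore, Filtser and T\'oth~\cite{BFT} showed that $r\ge2$ deletions per step force a competitive ratio of $\Omega(\log n/(r\log r))$, and by~\cite{BSS} the ratio remains unbounded with $o(\log n)$ changes per step.

\section{Known Number of Arrivals}\label{sec:known}

We begin with notation for the whole paper. For a matching $N$, let $V(N)$ be the set of points it covers. For a set $U$ of even size, let $\opt(U)$ be a min-cost perfect matching of $U$. For $0\le j\le n$, let $\mu_j$ be the minimum cost of a matching with $j$ edges inside $V_1$. A matching with $j$ edges inside $V_1$ is \emph{extreme} if it costs $\mu_j$. Since deleting an edge never increases the cost,
\[
0=\mu_0\le\mu_1\le\dots\le\mu_n=c(O_1).
\]
Finally, let $\ell:=\max\{n-k,0\}$. A reply that keeps at least $\ell$ edges of $M_1$ deletes at most $k$.

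\begin{lemma}\label{lem:lower}
$\mu_\ell\le c(O_2)$.
\end{lemma}

\begin{proof}
At most $2k$ of the $n+k$ edges of $O_2$ contain a new point. Hence at least $\ell$ of them lie inside $V_1$.
\end{proof}

The next lemma is our only use of the triangle inequality.

\begin{lemma}\label{lem:difference}
If $A$ and $B$ are matchings with $V(B)\subseteq V(A)$, then
\[
c\bigl(\opt(V(A)\setminus V(B))\bigr)\le c(A)+c(B).
\]
\end{lemma}

\begin{proof}
In the symmetric difference $A\sd B$, the points of $V(A)\setminus V(B)$ have degree $1$ and all other points have degree $0$ or $2$. So $A\sd B$ contains disjoint paths that pair up the points of $V(A)\setminus V(B)$. Replacing each path by the edge between its ends does not increase the cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Take an extreme matching $N$ with $\ell$ edges, and in Stage $i\in\{1,2\}$ return $M_i:=N\cup\opt(V_i\setminus V(N))$. The reply keeps the $\ell$ edges of $N$. Lemma~\ref{lem:difference} with $A=O_i$ and $B=N$ gives $c(M_i)\le 2\mu_\ell+c(O_i)$. This is at most $3c(O_i)$, by $\mu_\ell\le\mu_n$ for $i=1$ and by Lemma~\ref{lem:lower} for $i=2$.

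To compute an extreme matching with $j$ edges, add $2(n-j)$ auxiliary vertices to the complete graph on $V_1$. Join each of them to all of $V_1$ at cost zero, and to no other vertex. The perfect matchings of this graph restrict to exactly the $j$-edge matchings inside $V_1$, with the same cost, so one min-cost perfect matching computation suffices.
\end{proof}

\section{Unknown Number of Arrivals -- Stage 1}\label{sec:stage1}

Without knowing $k$, we would like to protect an extreme matching of every size. The edge sets of these matchings may be incompatible, but their vertex sets can be made nested.

\begin{lemma}\label{lem:nested}
There are extreme matchings $N_0,\dots,N_n$ with $|N_j|=j$ and
\[
\emptyset=V(N_0)\subseteq V(N_1)\subseteq\dots\subseteq V(N_n)=V_1 .
\]
They can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $N_0:=\emptyset$. Given $N_j$ with $j<n$, compute any extreme matching $A$ with $j+1$ edges. The components of $N_j\sd A$ are alternating paths and cycles. As $|A|>|N_j|$, one of them is a path $P$ whose first and last edges belong to $A$. Then $N_{j+1}:=N_j\sd P$ is a matching with $j+1$ edges that covers $V(N_j)$ and the two ends of $P$, while $A\sd P$ is a matching with $j$ edges. Exchanging the edges of $P$ preserves the total cost of the two matchings, so
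\[
c(N_{j+1})=\mu_j+\mu_{j+1}-c(A\sd P)\le\mu_{j+1}.
\]
Thus $N_{j+1}$ is extreme.
\end{proof}

We walk down this chain and stop whenever the cost has halved.

\begin{description}
\item[Algorithm 1] (Stage 1).
\begin{enumerate}[label=(\roman*)]
\item Compute $N_0,\dots,N_n$ as in Lemma~\ref{lem:nested}.
\item Set $j_0:=n$. As long as $j_i>0$, set
\[
j_{i+1}:=\max\bigl\{\,j<j_i \;:\; \mu_j\le\tfrac12\mu_{j_i}\bigr\}.
\]
Let $t$ be the index with $j_t=0$, and write $X_i:=N_{j_i}$ for $0\le i\le t$.
\item Set $K_t:=\emptyset$, and for $i=t-1,\dots,0$ set
\[
K_i:=K_{i+1}\cup\opt\bigl(V(X_i)\setminus V(X_{i+1})\bigr).
\]
\item Return $M_1:=K_0$.
\end{enumerate}
\end{description}

The maximum in step~(ii) exists because $\mu_0=0$, and $t\le n$ because the $j_i$ strictly decrease. Every $K_i$ is a subset of $M_1$, and the next lemma shows that it can stand in for $X_i$.

\begin{lemma}\label{lem:core}
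For $0\le i\le t$, the set $K_i$ is a perfect matching of $V(X_i)$ with $c(K_i)\le 3c(X_i)$. In particular, $M_1$ is a perfect matching of $V_1$ with $c(M_1)\le3c(O_1)$.
\end{lemma}

\begin{proof}
We use downward induction on $i$, starting from $K_t=X_t=\emptyset$. For $i<t$, the set $K_i$ consists of a perfect matching of $V(X_{i+1})\subseteq V(X_i)$ and a perfect matching of the rest of $V(X_i)$. The induction hypothesis, Lemma~\ref{lem:difference} and $c(X_{i+1})\le\frac12c(X_i)$ give
\[
c(K_i)\le 3c(X_{i+1})+\bigl(c(X_i)+c(X_{i+1})\bigr)\le 3c(X_i).\qedhere
\]
\end{proof}

\section{Unknown Number of Arrivals -- Stage 2}\label{sec:stage2}

Now the $2k$ new points are revealed, and with them $\ell=\max\{n-k,0\}$. We keep the smallest $K_i$ that has at least $\ell$ edges.

\begin{description}
\item[Algorithm 2] (Stage 2).
\begin{enumerate}[label=(\roman*)]
\item Let $i$ be the largest index with $j_i\ge\ell$.
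\item Return $M_2:=K_i\cup\opt\bigl(V_2\setminus V(X_i)\bigr)$.
\end{enumerate}
\end{description}

The index $i$ exists because $j_0=n\ge\ell$. Rounding $\ell$ up to $j_i$ loses at most a factor of two.

\begin{lemma}\label{lem:round}
The index $i$ chosen by Algorithm~2 satisfies $c(X_i)\le 2c(O_2)$.
\end{lemma}

\begin{proof}
Since $c(X_i)=\mu_{j_i}$, by Lemma~\ref{lem:lower} it suffices to show $\mu_{j_i}\le2\mu_\ell$. This is clear if $j_i=\ell$. Otherwise $j_i>\ell\ge0$, so $j_{i+1}$ is defined and $j_{i+1}<\ell<j_i$. The maximality of $j_{i+1}$ in Algorithm~1 then implies $\mu_\ell>\frac12\mu_{j_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Algorithm~1 does not use $k$, and $c(M_1)\le3c(O_1)$ by Lemma~\ref{lem:core}. By the same lemma, $K_i$ is a perfect matching of $V(X_i)$. Hence $M_2$ is a perfect matching of $V_2$, and $K_i\subseteq M_1\cap M_2$ yields
\[
|M_1\setminus M_2|\le n-j_i\le n-\ell\le k .
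\]
To bound $c(M_2)$, apply Lemma~\ref{lem:core} to $K_i$, and Lemma~\ref{lem:difference} with $A=O_2$ and $B=X_i$ to the remaining edges. Together with Lemma~\ref{lem:round} this gives
\[
c(M_2)\le 3c(X_i)+\bigl(c(O_2)+c(X_i)\bigr)=4c(X_i)+c(O_2)\le 9c(O_2).
\]
Finally, Algorithm~1 solves at most $2n$ min-cost perfect matching problems on at most $4n$ vertices each, and Algorithm~2 solves one on at most $4k$ vertices. Both therefore run in polynomial time.
\end{proof}

\end{document}
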